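\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\title[Counting unconditional convex bodies]{A counting proof of the lower bound for the complexity of unconditional convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rudelson's theorem on the complexity of the set of unconditional convex bodies in $\R^n$, in a stronger form. For $1\le t\le \frac1{20}\sqrt{n/\log n}$, we find at least
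\[
 \exp\left(\exp\left(\frac{n}{100\,t^2}\right)\right)
\]
such bodies at pairwise Banach--Mazur distances greater than $t$. The proof consists of a greedy choice of sets with small intersections and one comparison of volumes. It also yields an unconditional body at distance at least $c\sqrt{n/\log N}$ from all projections of sections of an $N$-dimensional simplex.
\end{abstract}

\maketitle

\section{Introduction}

Barvinok and Veomett \cite{BV} asked how large the dimension of a simplex has to be if projections of its sections are to approximate all symmetric convex bodies in $\R^n$. Litvak, Rudelson and Tomczak-Jaegermann \cite{LRT} proved that it must be exponential in $n$. The reason is that there are too many essentially different bodies. To make this precise, recall that the Banach--Mazur distance $d(K,D)$ between symmetric convex bodies is the least $\lambda\ge1$ such that $D\subset TK\subset\lambda D$ for some linear operator $T$. A family of bodies is \emph{$t$-separated} if its members are at pairwise distances at least $t$. For fixed $t$, there are $t$-separated families whose size is doubly exponential in $n$. This follows from \cite{LRT} and was proved independently by Pisier \cite{P}.

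Pisier raised the same question for \emph{unconditional} bodies, that is, for those invariant under all changes of signs of the coordinates. Rudelson \cite[Theorem 1.1]{R} answered it by constructing $t$-separated families of unconditional bodies of cardinality at least
\begin{equation}\label{eq: Rudelson}
 \exp\left(\exp\left(\frac{c\,n}{t^2\log^4(1+t)}\right)\right)
 \quad\text{for } 1\le t\le \tilde c\, n^{1/2}\log^{-5/2}n ,
\end{equation}
where $c,\tilde c>0$ are absolute constants. His proof adapts Gluskin's method of random polytopes \cite{G}. It needs small ball and large deviation estimates, obtained from the inequalities of Hanson--Wright, Azuma, Talagrand and Bernstein. These are applied to a block of comparable singular values of an operator, and then combined with a net argument.

We prove the following theorem without any of these concentration inequalities and without singular values.

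\begin{theorem}\label{thm: main}
Let $n\ge2$ and $1\le t\le\frac1{20}\sqrt{n/\log n}$. There exist at least
\[
 \exp\left(\exp\left(\frac{n}{100\,t^2}\right)\right)
\]
unconditional convex bodies in $\R^n$ whose pairwise Banach--Mazur distances are greater than $t$.
\end{theorem}

Since $\log^4(1+t)\ge\log^42>1/5$ and $\log^2 n\ge\log^22>2/5$, Theorem~\ref{thm: main} contains \eqref{eq: Rudelson} in its whole range, with $c=1/500$ and $\tilde c=1/50$. It also removes the factor $\log^4(1+t)$ and widens the range of $t$.

The scheme of the proof is due to Pisier \cite[Sections 1 and 2]{P}. He attaches norms to subsets of a large, almost orthogonal system of sign vectors, and shows by a pigeonhole argument in the space of operators that few of these norms are close to a given one. His norms are not unconditional, and inserting absolute values into their definition turns all of them into the $\ell_1$-norm. Our observation is that the scheme does work in the unconditional class if the sign vectors are replaced by indicators of sets with small intersections. Indicators of sparse sets are also the building blocks of Rudelson's random bodies, and set functions of the form $S\mapsto\max_{I\in\cA}|S\cap I|$ have been used to prove lower bounds for sketching valuations \cite{BDFKNR}.

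The same count sharpens the application to the problem of Barvinok and Veomett. As usual, translations are allowed in the definition of $d$ when one of the bodies is not symmetric.

\begin{corollary}\label{cor: simplex}
For $2\le n\le N$, there is an unconditional convex body $B\subset\R^n$ such that
\[
 d(B,K)\ge c\sqrt{\frac{n}{\log N}}
\]
whenever $K$ is an $n$-dimensional projection of a section of an $N$-dimensional simplex. Here $c>0$ is an absolute constant.
\end{corollary}

The bound in \cite[Corollary 1.2]{R} has the exponent $1/4$ in place of $1/2$, and an additional logarithmic loss. For $N\ge n^2$, Corollary~\ref{cor: simplex} has the same order as the bound obtained in \cite{LRT} for general symmetric bodies.

\section{Notation and a description of the construction}

Logarithms are natural, $[n]=\{1,\ldots,n\}$, and $e_1,\ldots,e_n$ is the standard basis of $\R^n$. For $I\subset[n]$, put $x_I=\sum_{j\in I}e_j$. The norm whose unit ball is $K$ is denoted by $\norm{\cdot}_K$. Thus $d(K,D)\le t$ means that some linear operator $T$ satisfies
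\begin{equation}\label{eq: distance}
 \norm{x}_K\le\norm{Tx}_D\le t\norm{x}_K\qquad\text{for all }x\in\R^n .
\end{equation}

Let $1\le k\le m\le n$ be integers. An \emph{$(m,k)$-family} is a family $\cF$ of $m$-element subsets of $[n]$, any two of which have fewer than $k$ common points. To each subfamily $\cA\subset\cF$ we assign the unconditional polytope
\[
 K_\cA=\Big\{x\in[-1,1]^n \ \Big|\ \sum_{j\in I}|x_j|\le1\ \text{ for all } I\in\cA\Big\}.
\]
Its norm is the largest of the numbers $|x_j|$, $j\in[n]$, and $\sum_{j\in I}|x_j|$, $I\in\cA$. Hence $\norm{e_j}_{K_\cA}=1$ for all $j$, and for every $I\in\cF$,
\begin{equation}\label{eq: gap}
 \norm{x_I}_{K_\cA}=m\quad\text{if } I\in\cA,
 \qquad\qquad
 \norm{x_I}_{K_\cA}\le k\quad\text{if } I\notin\cA .
\end{equation}

When $m\ge2tk$, a distortion by the factor $t$ cannot close the gap in \eqref{eq: gap}. So, once $D$ is fixed, the subfamily $\cA$ can be read off from an operator $T$ that satisfies \eqref{eq: distance} with $K=K_\cA$, and even from a rough approximation of $T$. An operator has only $n^2$ entries, while a subfamily carries $|\cF|$ bits. We construct an exponentially large $\cF$ in Section~\ref{sec: sets} and compare these two quantities in Section~\ref{sec: distance}.

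\section{A large family of sets with small intersections}\label{sec: sets}

The following lemma is the classical greedy bound for codes \cite{Gi}, applied to sets of a fixed size; compare \cite{NW}.

\begin{lemma}\label{l: sets}
For all integers $1\le k\le m\le n$, there is an $(m,k)$-family $\cF$ with
\[
 |\cF|\ge\left(\frac{kn}{em^2}\right)^k .
\]
\end{lemma}

\begin{proof}
Take an $(m,k)$-family $\cF$ that is maximal under inclusion. Then every $m$-element set $J\subset[n]$ contains a $k$-element subset of some member of $\cF$. A uniformly random $J$ contains a given $k$-element set with probability $\prod_{i=0}^{k-1}\frac{m-i}{n-i}\le(m/n)^k$. By the union bound,
\[
 1\le|\cF|\binom mk\left(\frac mn\right)^k\le|\cF|\left(\frac{em^2}{kn}\right)^k . \qedhere
\]
\end{proof}

\section{Distances between the polytopes $K_\cA$}\label{sec: distance}

We first show that no body is close to many of our polytopes.

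\begin{proposition}\label{prop: few}
Let $t\ge1$, and let $\cF$ be an $(m,k)$-family with $m\ge2tk$. For any symmetric convex body $D\subset\R^n$, at most $(4t+1)^{n^2}$ subfamilies $\cA\subset\cF$ satisfy $d(K_\cA,D)\le t$.
\end{proposition}

\begin{proof}
Equip the $n^2$-dimensional space of linear operators on $\R^n$ with the norm
\[
 \norm{T}=\max_{j\in[n]}\norm{Te_j}_D .
\]
For each $\cA$ with $d(K_\cA,D)\le t$, choose an operator $T_\cA$ satisfying \eqref{eq: distance} with $K=K_\cA$. Since $\norm{e_j}_{K_\cA}=1$, we have $\norm{T_\cA}\le t$.

Let $\cA\ne\cB$ be two such subfamilies. Exchanging them if necessary, pick $I\in\cA\setminus\cB$. The vector $x_I$ is a sum of $m$ basis vectors, so the triangle inequality, \eqref{eq: distance} and \eqref{eq: gap} give
\[
 m\norm{T_\cA-T_\cB}\ge\norm{T_\cA x_I}_D-\norm{T_\cB x_I}_D\ge m-tk\ge\frac m2 .
\]
Therefore the open balls of radius $1/4$ centered at the operators $T_\cA$ are pairwise disjoint. They all lie in the ball of radius $t+1/4$ centered at the origin. Comparing volumes, we see that there are at most $(4t+1)^{n^2}$ of them.
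\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Set
\[
 k=\left\lfloor\frac{n}{50t^2}\right\rfloor,\qquad m=\lceil2tk\rceil,\qquad
 L=\exp\left(\frac{n}{100t^2}\right).
\]
By assumption, $n/t^2\ge400\log n>200$. Hence $n>200$, $k\ge1$, $4t\le n$, and $L\ge n^4$. Also $k\le m\le3tk\le n$, and
\[
 \frac{kn}{em^2}\ge\frac{n}{9et^2k}\ge\frac{50}{9e}>2 .
\]
Lemma~\ref{l: sets} thus provides an $(m,k)$-family $\cF$ with
\[
 |\cF|\ge2^k\ge\tfrac12L^{2\log2}\ge\tfrac12L^{4/3}\ge\tfrac12\,nL\ge4L .
\]
Since $|\cF|\log2\ge2L$ and $n^2\log(4t+1)\le4tn^2\le L$, we get
\begin{equation}\label{eq: count}
 \frac{2^{|\cF|}}{(4t+1)^{n^2}}\ge e^L .
\end{equation}

Let $\cS$ be a maximal collection of polytopes $K_\cA$, $\cA\subset\cF$, with pairwise distances greater than $t$. By maximality, each of the $2^{|\cF|}$ subfamilies $\cA$ satisfies $d(K_\cA,D)\le t$ for some $D\in\cS$. By Proposition~\ref{prop: few}, a single $D$ serves at most $(4t+1)^{n^2}$ subfamilies. Hence $|\cS|\ge e^L$ by \eqref{eq: count}.
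\end{proof}

The body $D$ in Proposition~\ref{prop: few} need not be one of our polytopes, and this is what gives the exponent $1/2$ in the corollary.

\begin{proof}[Proof of Corollary \ref{cor: simplex}]
We use the net constructed in \cite{LRT} (Lemmas 3.1--3.3 and the proof of Theorem 1.1 there). It is a family $\cM$ of at most $\exp(CN^2\log N)$ convex bodies in $\R^n$, with $C$ an absolute constant, such that every $n$-dimensional projection of a section of an $N$-dimensional simplex is within distance $16$ of a member of $\cM$.

Fix an absolute constant $0<c_0\le1/20$ such that
\[
 N^{1/(100c_0^2)}>CN^2\log N\qquad\text{for all }N\ge2,
\]
and put $t=c_0\sqrt{n/\log N}$. We prove the corollary with $c=c_0/16$. If $t<1$, there is nothing to prove. Otherwise $t$ lies in the range of Theorem~\ref{thm: main}, and we take $\cF$ and $L$ from its proof. Here $L=N^{1/(100c_0^2)}$, so $|\cM|<e^L$. By \eqref{eq: count} and Proposition~\ref{prop: few}, some polytope $B=K_\cA$ is at distance greater than $t$ from all the symmetric bodies $D-D$ with $D\in\cM$.

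Passing to difference bodies preserves inclusions and cancels translations, and $B-B=2B$. Hence $d(B,D)\ge d(B,D-D)>t$ for every $D\in\cM$. The multiplicative triangle inequality now gives $d(B,K)>t/16$ for every $K$ in the statement.
\end{proof}

\end{document}
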